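\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\renewcommand{\baselinestretch}{1.12}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\had}{had}

\begin{document}

\title{Complete Minors Rooted at Colourful Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A set $S$ of vertices in a $t$-chromatic graph $G$ is \emph{colourful}
  if every $t$-colouring of $G$ uses all $t$ colours on $S$. Holroyd's
  Strong Hadwiger Conjecture asserts that $G$ then has a $K_t$-minor
  with a vertex of $S$ in each branch set. Since Hadwiger's Conjecture
  is false, so is Holroyd's. We prove that it is true up to a constant
  factor: every colourful set roots a complete minor of order at least
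  $t/60$. This follows from a reduction of the rooted problem to the
  unrooted one, which has two further consequences: (1) The optimal
  constants in the two problems differ by a factor of at most $2$.
  (2) If linearly many spare colours are available, then the two problems
  have exactly the same answer.
\end{abstract}

\maketitle

\section{Introduction}

For graphs\footnote{All graphs are finite and simple. A
  \emph{$t$-colouring} is a proper vertex colouring with colours from
  $\{1,\dots,t\}$, not all of which need be used.} $G$ and $H$, an
\emph{$H$-minor} in $G$ assigns to each $x\in V(H)$ a connected subgraph
$G_x$ of $G$, called a \emph{branch set}, so that distinct branch sets
are disjoint and $G$ has an edge between $G_x$ and $G_y$ whenever
$xy\in E(H)$. The minor is \emph{rooted} at a set $S\subseteq V(G)$ if
every branch set meets $S$. Let $\had(G)$ be the largest $s$ such that
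$G$ has a $K_s$-minor, and let $\had(G,S)$ be the largest $s$ such that
$G$ has a $K_s$-minor rooted at $S$. The set $S$ is \emph{colourful} if
every $\chi(G)$-colouring of $G$ uses all $\chi(G)$ colours on $S$.
For example, $V(G)$ is colourful, and if $G$ is vertex-critical then the
neighbourhood of any vertex $v$ is colourful in $G-v$. Colourful sets
were introduced by Holroyd~\cite{Holroyd}, and their rooted minors have
since been studied in \cite{MS,DS}; see also \cite{KM}. We address the
following question:

\medskip{\it Does every colourful set in a $t$-chromatic graph root a
  complete minor whose order is linear in $t$?}

\medskip Theorem~\ref{thm:Main} shows that the answer is yes. In fact,
whatever the value of $t$, every $t$-colourable graph has a
$t$-colouring with at most $60\had(G,S)$ colours on $S$. Large complete
minors may lie far from $S$, and the proof consists of removing them
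without losing control of the colours on $S$. This is done in
Sections~\ref{sec:Rooting} and \ref{sec:Reductions}. In
Section~\ref{sec:Spare} we obtain exact results when $t$ is large
compared with $\had(G,S)$. We begin with what is already known.

\section{Background}

Hadwiger~\cite{Hadwiger} conjectured that $\chi(G)\leq\had(G)$ for every
graph $G$. In 1997, Holroyd proposed the following strengthening, which
he called the Strong Hadwiger Conjecture.

\begin{conjecture}[\cite{Holroyd}]
  \label{conj:Holroyd}
  If $S$ is a colourful set in a graph $G$ with $\chi(G)=t$, then $G$
  has a $K_t$-minor rooted at $S$.
\end{conjecture}

Holroyd proved the case $t\leq3$, and observed that
Conjecture~\ref{conj:Holroyd} for $t$ implies Hadwiger's Conjecture for
$t+1$. Martinsson and Steiner~\cite{MS} proved the case $t=4$, using the
Four Colour Theorem and the description of graphs with no rooted
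$K_4$-minor due to Fabila-Monroy and Wood~\cite{FW}. Hadwiger's
Conjecture has recently been disproved~\cite{OpenAI}. Taking $S=V(G)$,
Conjecture~\ref{conj:Holroyd} is therefore false. The question above is
its linear weakening. We know of no earlier linear bound.

In the unrooted setting the linear weakening is a theorem. For an
integer $m\geq0$, let
\[
  f(m):=\max\{\chi(G):\had(G)\leq m\}.
\]
This function is non-decreasing, and $f(m)\geq m$. Its first values are
known, by work culminating in that of Robertson, Seymour and Thomas.

\begin{theorem}[\cite{RST}]
  \label{thm:RST}
  $f(m)=m$ for every $m\leq5$.
\end{theorem}

That $f(m)=O(m)$ was proved in 2026, by Norin and Steiner and, for list
colouring, in \cite{OpenAIList}; see \cite{Thirty} for the history. We
use the following explicit bound.

\begin{theorem}[{\cite[Theorem~1.1]{Thirty}}]
  \label{thm:Thirty}
  $f(m)\leq30m$ for every $m$.
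\end{theorem}

Our results are stated in terms of $f$. Theorems~\ref{thm:RST} and
\ref{thm:Thirty} are needed only to convert them into numbers, and any
better bound on $f$ can be substituted.

A \emph{separation} of a graph $G$ is a pair $(A,B)$ of sets with
$A\cup B=V(G)$, such that no edge joins $A\setminus B$ to
$B\setminus A$. Its \emph{order} is $|A\cap B|$. Two disjoint sets of
vertices are \emph{adjacent} if some edge joins them.

\section{Rooting a Complete Minor}
\label{sec:Rooting}

This section shows that a large complete minor can be rooted either at
$S$ or at a small set that separates it from $S$. The method is that of
Robertson and Seymour~\cite{RS}; see also \cite{Kawa}. Since we need a
version in which $S$ has arbitrary size, we give the proof in full.

Let $Z\subseteq V(G)$, and let $X_1,\dots,X_m$ be disjoint non-empty
subsets of $V(G)$. Call $X_i$ \emph{free} if $X_i\cap Z=\emptyset$. The
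sets $X_1,\dots,X_m$ form a \emph{$Z$-cluster} of size $m$ if:
\begin{enumerate}
\item[(C1)] each free set $X_i$ induces a connected subgraph and is
  adjacent to $X_j$ for all $j\neq i$, and
\item[(C2)] if $X_i$ is not free, then every component of $G[X_i]$
  meets $Z$.
\end{enumerate}
The branch sets of a $K_m$-minor form a $Z$-cluster for every $Z$. Given
a $Z$-cluster, a \emph{$Z$-cut} is a separation $(A,B)$ such that
$Z\subseteq A$ and $X_i\subseteq B\setminus A$ for some $i$.

\begin{lemma}
  \label{lem:Restrict}
  Let $X_1,\dots,X_m$ be a $Z$-cluster in a graph $G$. Let $(A,B)$ be a
  $Z$-cut of minimum order $j$, and let $Z':=A\cap B$. Then:
  \begin{enumerate}
  \item $G[A]$ contains $j$ disjoint paths from $Z$ to $Z'$, and
  \item $X_1\cap B,\dots,X_m\cap B$ is a $Z'$-cluster in $G[B]$, for
    which there is no $Z'$-cut of order less than $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
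  Suppose that (1) fails. By Menger's Theorem, some set $W$ with $|W|<j$
  meets every path from $Z$ to $Z'$ in $G[A]$. Let $U$ be the set of
  vertices reachable from $Z\setminus W$ in $G[A]-W$. Then
  $U\cap Z'=\emptyset$, so every neighbour of $U$ is in $U\cup W$. Thus
  $(U\cup W,V(G)\setminus U)$ is a $Z$-cut of order less than $j$,
  which is a contradiction.

  For (2), let $X_i':=X_i\cap B$. Some set of the cluster lies in
  $B\setminus A$. It is free, and so it is adjacent to all the others.
  Hence every $X_i'$ is non-empty.

  If $X_i\subseteq B\setminus A$, then $X_i$ is free and every edge
  incident to it lies in $G[B]$. So $X_i'=X_i$ satisfies (C1) in
  $G[B]$. Now say $X_i$ meets $A$, and suppose that some component $K$ of
  $G[X_i']$ avoids $Z'$. Then $V(K)\subseteq B\setminus A$, so $K$ is a
  component of $G[X_i]$ that avoids $Z$. By (C2), $X_i$ is free, and by
  (C1), $X_i=V(K)$. This is impossible since $X_i$ meets $A$. Thus every
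  component of $G[X_i']$ meets $Z'$. Therefore $X_1',\dots,X_m'$ is a
  $Z'$-cluster in $G[B]$, and its free sets are precisely the sets $X_i$
  contained in $B\setminus A$.

  Finally, if $(A',B')$ is a $Z'$-cut in $G[B]$, then $(A\cup A',B')$
  is a $Z$-cut in $G$ of the same order. This order is at least $j$.
\end{proof}

Each path in Lemma~\ref{lem:Restrict}(1) contains exactly one vertex of
$Z'$, and no other vertex of $B$. Hence these paths extend any
$K_j$-minor in $G[B]$ rooted at $Z'$ to a $K_j$-minor in $G$ rooted at
$Z$.

\begin{lemma}
  \label{lem:Root}
  Let $Z$ be a set of $k\geq1$ vertices in a graph $G$. If $G$ has a
  $Z$-cluster of size $m\geq2k-1$ with no $Z$-cut of order less than
  $k$, then $G$ has a $K_k$-minor rooted at $Z$.
\end{lemma}

\begin{proof}
  Take a counterexample with $|V(G)|+|E(G)|$ minimum, and let
  $X_1,\dots,X_m$ be the cluster. Deleting an edge with both ends in $Z$
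  preserves (C1) and (C2), and creates no new $Z$-cut. So $Z$ is an
  independent set.

  Suppose that some edge $xy$ does not join two different sets of the
  cluster. Contract $xy$ into a vertex $w$. Put $w$ in $Z$ if $x$ or $y$
  was in $Z$, and put $w$ in $X_i$ if $x$ or $y$ was in $X_i$. We still
  have $|Z|=k$. We also still have a $Z$-cluster, since a set that ceases
  to be free induces a connected subgraph. A rooted $K_k$-minor in
  $G/xy$ would give one in $G$. So by minimality, $G/xy$ has a $Z$-cut
  of order less than $k$.

  Replacing $w$ by $x$ and $y$ in this cut gives a $Z$-cut $(A,B)$ in
  $G$, whose order is at least $k$. Hence $x,y\in A\cap B$ and the order
  is exactly $k$. Since $x$ and $y$ are not both in $Z$, we have
  $A\cap B\neq Z$, and so some vertex of $Z$ is not in $B$. Thus $G[B]$
  is smaller than $G$. By Lemma~\ref{lem:Restrict}(2) and minimality,
  $G[B]$ has a $K_k$-minor rooted at $A\cap B$. By
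  Lemma~\ref{lem:Restrict}(1), $G$ has a $K_k$-minor rooted at $Z$,
  which is a contradiction.

  Now assume that every edge joins two different sets of the cluster. Then
  each $X_i$ is independent. By (C1), the free sets are single vertices,
  and these vertices form a clique $Y$. By (C2), the other sets are
  contained in $Z$. In particular, every neighbour of a vertex in $Z$ is
  in $Y$.

  First suppose that $|Y|\leq k-1$. At most $k$ sets are not free, and
  $m\geq2k-1$. So $|Y|=k-1$, and each vertex of $Z$ is by itself a set of
  the cluster. By (C1), every vertex of $Z$ is adjacent to every vertex
  of $Y$. Match $k-1$ vertices of $Z$ with $Y$. These $k-1$ edges and
  the remaining vertex of $Z$ form a $K_k$-minor rooted at $Z$.

  Now suppose that $|Y|\geq k$. If $|N(Z_0)|<|Z_0|$ for some
  $Z_0\subseteq Z$, then $(Z\cup N(Z_0),V(G)\setminus Z_0)$ is a
  separation of order less than $k$. It is a $Z$-cut, since
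  $Y\setminus N(Z_0)\neq\emptyset$. Thus there is no such $Z_0$, and by
  Hall's Theorem there is a matching of $Z$ into $Y$. Since $Y$ is a
  clique, the edges of this matching form a $K_k$-minor rooted at $Z$.
  Both cases contradict the choice of $G$.
\end{proof}

\begin{lemma}
  \label{lem:Dichotomy}
  Let $k\geq1$, and let $G$ be a graph with a $K_{2k-1}$-minor. For every
  set $S\subseteq V(G)$, either:
  \begin{itemize}
  \item $G$ has a $K_k$-minor rooted at $S$, or
  \item $G$ has a separation $(A,B)$ of order $j<k$, with $S\subseteq A$
    and $B\setminus A\neq\emptyset$, such that $G[B]$ has a $K_j$-minor
    rooted at $A\cap B$.
  \end{itemize}
\end{lemma}

\begin{proof}
  All cuts refer to the cluster formed by the branch sets of a fixed
  $K_{2k-1}$-minor.

  Suppose that there is an $S$-cut of order less than $k$, and let $(A,B)$
  be one of minimum order $j$. Then the second outcome holds. This is
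  trivial if $j=0$, and otherwise it follows from
  Lemmas~\ref{lem:Restrict}(2) and \ref{lem:Root}.

  Now assume that there is no such $S$-cut. Note that $(\emptyset,V(G))$ is
  an $\emptyset$-cut of order 0. Hence $S\neq\emptyset$, which settles
  the case $k=1$. Say $k\geq2$. Let $R$ be a maximal subset of $S$ for
  which there is an $R$-cut $(A,B)$ of order less than $k$. Choose
  $x\in S\setminus R$, and let $R':=R\cup\{x\}$ and $A':=A\cup\{x\}$.

  The separation $(A',B)$ has order at most $k<2k-1$, so some branch set
  $X$ avoids $A'\cap B$. Now $X$ is connected, and is equal or adjacent
  to a branch set contained in $B\setminus A$. Hence
  $X\subseteq B\setminus A'$, and $(A',B)$ is an $R'$-cut. By the
  maximality of $R$, it has order exactly $k$, and this order is
  minimum. By Lemmas~\ref{lem:Restrict}(2) and \ref{lem:Root}, $G[B]$ has
  a $K_k$-minor rooted at $A'\cap B$. By Lemma~\ref{lem:Restrict}(1), $G$
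  has a $K_k$-minor rooted at $R'\subseteq S$.
\end{proof}

\section{Reductions}
\label{sec:Reductions}

A minor of a $t$-colourable graph need not be $t$-colourable, and a
colouring of a minor usually says nothing about the original graph. The
following definition singles out minors that have neither defect, as far as
$S$ is concerned. Let $\varphi$ be a $t$-colouring of a graph $G$, and
let $S\subseteq V(G)$. An $H$-minor in $G$ \emph{represents}
$(S,\varphi)$ if:
\begin{enumerate}
\item[(R1)] each $v\in S$ lies in a branch set, whose index we denote by
  $\pi(v)\in V(H)$,
\item[(R2)] some $t$-colouring $\psi$ of $H$ satisfies
  $\psi(\pi(v))=\varphi(v)$ for all $v\in S$, and
\item[(R3)] for every $t$-colouring $\psi$ of $H$, some $t$-colouring of
  $G$ gives each $v\in S$ the colour $\psi(\pi(v))$.
\end{enumerate}
A minor in $H$ rooted at $\pi(S)$ gives a minor in $G$ rooted at $S$.
Thus
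\begin{equation}
  \label{eqn:Monotone}
  \had(H,\pi(S))\leq\had(G,S).
\end{equation}

The next lemma replaces one side of a separation by a clique, with one
vertex for each colour that $\varphi$ uses on the separator. Combining
colourings in this way goes back to the study of contraction-critical
graphs~\cite{Mader}. Martinsson and Steiner~\cite{MS} also let a fixed
colouring decide how to reduce small separations.

\begin{lemma}
  \label{lem:Step}
  Let $\varphi$ be a $t$-colouring of a graph $G$. Let $(A,B)$ be a
  separation of $G$ with $S\subseteq A$ and $B\setminus A\neq\emptyset$,
  and let $Z:=A\cap B$. If $G[B]$ has a $K_{|Z|}$-minor rooted at $Z$,
  then $(S,\varphi)$ is represented by an $H$-minor with
  $|V(H)|<|V(G)|$.
\end{lemma}

\begin{proof}
  Each branch set of the given minor contains exactly one vertex of $Z$.
  Let $D_z$ be the one that contains $z$. Partition $Z$ into non-empty
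  sets $Z_1,\dots,Z_q$ according to the colours given by $\varphi$. Let
  $H$ be obtained from $G[A]$ by identifying each $Z_i$ into a single
  vertex $z_i$, and adding all edges between $z_1,\dots,z_q$. Let
  $\pi:A\to V(H)$ be the identification map. Clearly $|V(H)|<|V(G)|$.

  As the branch set of $z_i$, take the subgraph of $G$ induced by
  $\bigcup_{z\in Z_i}V(D_z)$. Let each vertex of $A\setminus Z$ be its own
  branch set. Since the subgraphs $D_z$ are pairwise adjacent, this is an
  $H$-minor in $G$. It satisfies (R1) since $S\subseteq A$. It satisfies
  (R2) since $\varphi$ is constant on each $Z_i$, and gives distinct
  colours to distinct sets $Z_i$.

  For (R3), let $\psi$ be a $t$-colouring of $H$. Each $Z_i$ is
  independent, so $\psi\circ\pi$ is a $t$-colouring of $G[A]$. The
  colours $\psi(z_1),\dots,\psi(z_q)$ are distinct. Hence some permutation
  $\sigma$ of $\{1,\dots,t\}$ sends the $\varphi$-colour of $Z_i$ to
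  $\psi(z_i)$ for every $i$. Now $\psi\circ\pi$ on $A$ and
  $\sigma\circ\varphi$ on $B$ agree on $Z$. Together they form the
  required $t$-colouring of $G$.
\end{proof}

\begin{theorem}
  \label{thm:Represent}
  For every $t$-colouring $\varphi$ of a graph $G$ and every set
  $S\subseteq V(G)$, some $H$-minor in $G$ represents $(S,\varphi)$ and
  satisfies $\had(H)\leq2\had(G,S)$.
\end{theorem}

\begin{proof}
  We proceed by induction on $|V(G)|$. Let $h:=\had(G,S)$. If
  $\had(G)\leq2h$, then take $H:=G$.

  Now assume that $G$ has a $K_{2h+1}$-minor. Apply
  Lemma~\ref{lem:Dichotomy} with $k:=h+1$. The first outcome does not
  occur, by the definition of $h$. So by Lemma~\ref{lem:Step}, some
  $H'$-minor with $|V(H')|<|V(G)|$ represents $(S,\varphi)$. Let $\pi'$ be
  its map from (R1), let $\varphi'$ be its colouring from (R2), and let
  $S':=\pi'(S)$. By induction and \eqref{eqn:Monotone}, some $H$-minor in
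  $H'$ represents $(S',\varphi')$ and satisfies
  \[
    \had(H)\leq2\had(H',S')\leq2h.
  \]

  In each branch set of this minor, replace every vertex of $H'$ by its
  branch set in $G$. This gives an $H$-minor in $G$, whose map $\pi$ is
  the composition of $\pi'$ with the map from $S'$ to $V(H)$. Properties
  (R1) and (R2) follow from the same properties of the two minors. For
  (R3), a $t$-colouring $\psi$ of $H$ gives a $t$-colouring of $H'$ that
  agrees with $\psi$ on $S'$. This in turn gives a $t$-colouring of $G$
  in which each $v\in S$ has colour $\psi(\pi(v))$.
\end{proof}

\section{Main Theorem}

We can now answer the question from the introduction.

\begin{theorem}
  \label{thm:Main}
  Let $G$ be a $t$-colourable graph, let $S\subseteq V(G)$, and let
  $h:=\had(G,S)$. Then $G$ has a $t$-colouring that uses at most
  $f(2h)\leq60h$ colours on $S$. In particular, every colourful set in a
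  $t$-chromatic graph roots a complete minor of order at least $t/60$.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:Represent} to any $t$-colouring of $G$, and let
  $H$ be the resulting graph. By (R2), $\chi(H)\leq t$. Since
  $\had(H)\leq2h$, we also have $\chi(H)\leq f(2h)$. So $H$ has a
  $t$-colouring that uses at most $f(2h)$ colours. By (R3), $G$ has a
  $t$-colouring that uses only these colours on $S$. By
  Theorem~\ref{thm:Thirty}, $f(2h)\leq60h$. If $\chi(G)=t$ and $S$ is
  colourful, then this colouring uses $t$ colours on $S$, and so
  $t\leq60h$.
\end{proof}

Let $c$ be the supremum of $\chi(G)/\had(G)$ over all non-empty graphs
$G$. Let $c^*$ be the supremum of $\chi(G)/\had(G,S)$ over all non-empty
graphs $G$ and colourful sets $S$ in $G$.

\begin{corollary}
  \label{cor:Constants}
  $c\leq c^*\leq2c$.
\end{corollary}

\begin{proof}
  The lower bound holds since $V(G)$ is colourful. The upper bound follows
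  from Theorem~\ref{thm:Main}, since $f(2h)\leq2ch$.
\end{proof}

Martinsson and Steiner~\cite{MS} showed that each vertex of a
5-vertex-critical graph is by itself a branch set of some $K_5$-minor.
Their deduction gives the following linear analogue.

\begin{corollary}
  For every vertex $v$ of a vertex-critical graph $G$ with $\chi(G)=t$,
  there is a complete minor in $G$ of order at least $1+(t-1)/60$ in which
  $\{v\}$ is a branch set.
\end{corollary}

\begin{proof}
  We have $\chi(G-v)=t-1$. No $(t-1)$-colouring of $G-v$ extends to $v$,
  so $N(v)$ is colourful in $G-v$. Add $\{v\}$ to the minor given by
  Theorem~\ref{thm:Main}.
\end{proof}

\section{Spare Colours}
\label{sec:Spare}

If there are enough colours, then the factor $2$ in
Theorem~\ref{thm:Main} disappears.

\begin{theorem}
  \label{thm:Spare}
  Let $h$ and $t$ be integers with $h\geq0$ and $t\geq f(h)+f(2h)$. If $G$ is
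  a $t$-colourable graph and $\had(G,S)\leq h$, then $G$ has a
  $t$-colouring that uses at most $f(h)$ colours on $S$. The bound $f(h)$
  is best possible for all such $h$ and $t$.
\end{theorem}

\begin{proof}
  Let $H$ be given by Theorem~\ref{thm:Represent}, and let $T:=\pi(S)$.
  Every minor in $H[T]$ is rooted at $T$. So $\had(H[T])\leq h$ by
  \eqref{eqn:Monotone}. Also $\had(H-T)\leq2h$. Colour $H[T]$ with $f(h)$
  colours, colour $H-T$ with $f(2h)$ other colours, and apply (R3).

  To see that the bound is attained, take a graph $G$ with
  $\had(G)\leq h$ and $\chi(G)=f(h)$, and let $S:=V(G)$.
\end{proof}

By Theorems~\ref{thm:RST} and \ref{thm:Thirty}, we obtain the following.

\begin{corollary}
  Let $1\leq s\leq6$ and $t\geq61(s-1)$. If $G$ is $t$-colourable and every
  $t$-colouring of $G$ uses at least $s$ colours on $S$, then $G$ has a
  $K_s$-minor rooted at $S$.
\end{corollary}

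Kriesell and Mohr~\cite{KM} showed that seven vertices of distinct
colours can be pairwise joined by Kempe chains without rooting a
$K_7$-minor. The situation is different when the vertices are forced to
have distinct colours in every colouring, and there are spare colours. The
next result holds for any number of roots, and for minors that need not be
complete.

\begin{theorem}
  Let $S$ be a set of $n$ vertices in a graph $G$, and let
  $t\geq n+f(2n)$; for example, $t\geq61n$. Assume that some
  $t$-colouring of $G$ gives distinct colours to the vertices of $S$. Let
  $F$ be the graph on $S$ in which $uv$ is an edge if and only if $u$ and
  $v$ receive different colours in every $t$-colouring of $G$. Then $G$
  has an $F$-minor in which the branch set of each $v\in S$ contains $v$.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:Represent} to a $t$-colouring that is injective
  on $S$. By (R2), $\pi$ is injective. Since $\had(G,S)\leq n$, we have
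  $\had(H)\leq2n$.

  Suppose that $uv\in E(F)$, but $\pi(u)$ and $\pi(v)$ are not adjacent in
  $H$. Give $\pi(u)$ and $\pi(v)$ the same colour, give each other vertex
  of $\pi(S)$ a colour of its own, and colour $H-\pi(S)$ with $f(2n)$
  further colours. This is a $t$-colouring of $H$. By (R3), some
  $t$-colouring of $G$ gives $u$ and $v$ the same colour, which
  contradicts $uv\in E(F)$. Hence the branch sets indexed by $\pi(S)$ form
  the required minor.
\end{proof}

\section{Open Problems}

We have not determined $c^*$, and our argument does not settle any further
case of Conjecture~\ref{conj:Holroyd}; in particular, the case $t=5$
remains open. It is natural to ask whether the rooted problem is ever
harder than the unrooted one. That is, does every $t$-colourable graph $G$
have a $t$-colouring with at most $f(h)$ colours on $S$, where
$h:=\had(G,S)$? This is trivial for $t\leq f(h)$, and holds for
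$t\geq f(h)+f(2h)$ by Theorem~\ref{thm:Spare}. A positive answer for the
remaining values of $t$ would give $c^*=c$, and would prove
Conjecture~\ref{conj:Holroyd} for $t=5$ and $t=6$.

\end{document}
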